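\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Critical exponents of the contact process on scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process in which an infected vertex recovers at rate one and infects a uniformly chosen neighbor at rate $\lambda$. On networks with degree exponent $\tau\in(2,3)$, heterogeneous mean-field theory predicts that the stationary density vanishes as $(\lambda-\lambda_c)^{1/(\tau-2)}$ and that the critical density decays as $t^{-1/(\tau-2)}$. Whether this is correct on a network with fixed edges has been disputed on numerical grounds. We prove both predictions, up to constant factors, in the large-network limit of the configuration model with mean degree at least five, and more generally whenever $\lambda_c<3/2$. We also determine the density at all times on both sides of the transition, and the exponents for all $\tau>2$.
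\end{abstract}

\section{Introduction}

The contact process is the basic model of a phase transition into an absorbing state. On a network, every infected vertex recovers at rate one, and at rate $\lambda$ it passes the infection to a uniformly chosen neighbor. The infection persists when $\lambda$ exceeds a threshold $\lambda_c\geq1$. Many networks are scale-free: their degrees follow a power law with exponent $\tau\in(2,3)$. The standard tool for processes on such networks is heterogeneous mean-field theory, which keeps track of the degrees but treats the states of neighbors as independent. It predicts a stationary density of order $(\lambda-\lambda_c)^\beta$ and a critical decay of order $t^{-\beta}$, with $\beta=1/(\tau-2)$~\cite{cps06,cps08}.

On a sparse network with fixed (quenched) edges, neighbors are strongly dependent, and the prediction has been controversial. Castellano and Pastor-Satorras~\cite{cps06} concluded from simulations that it fails. For $\tau=2.25$, for example, they measured $\beta\approx2.4$ where the theory gives $4$. Ha, Hong and Park~\cite{hhp07} contested this conclusion. Bogu\~n\'a, Castellano and Pastor-Satorras~\cite{bcp09} analyzed networks whose edges are constantly resampled. They found that the asymptotic regime is practically out of reach of simulations, and left the quenched case as an open question. Later simulations and pair approximations support the mean-field exponents~\cite{ffcp11,mff14}. To our knowledge, neither an upper nor a lower bound of the predicted order has been proved.

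Most rigorous work concerns the version with rate $\lambda$ on every edge. On regular trees the two versions agree after rescaling $\lambda$, and the exponents take their classical values~\cite{wu95,bw98,sch98}. On Galton--Watson trees, Huang~\cite{huang} proved continuity of the transition for the edge version. With power-law degrees that version has threshold zero~\cite{cd09}, and its density for small $\lambda$ is known~\cite{mvy13}. Bartha, Komj\'athy and Valesin~\cite{bkv} study rates that are penalized by the degrees, again for small $\lambda$, and decide in many cases whether the threshold is positive. In our problem the threshold is positive and its value is unknown, so there is no small infection rate in which to expand.

We show that heterogeneous mean-field theory gives the correct exponents on quenched networks with mean degree at least five. This includes every pure power law with minimum degree three and $\tau\in(2,3]$. The reason is that the dependence between neighbors is short-lived, so that it only shifts the threshold. At density $\rho$, the growth of the infection is stopped by the vertices of degree around $1/\rho$, which are already infected when a constant fraction of the transmissions reach them.

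\section{Main results}

Let $d_x$ be the degree of a vertex $x$. The contact process $(\xi_t)_{t\ge0}$ is the set-valued Markov process in which each $x\in\xi_t$ recovers at rate $1$ and infects each of its neighbors at rate $\lambda/d_x$. We write $\xi_t$ when all vertices are infected initially, and $\xi^x_t$ when only $x$ is. Let $D$ be a random variable on $\{1,2,\dots\}$ with mean $\mu$, such that
\begin{equation}\label{eq:tail}
\pp(D\geq k)\asymp k^{1-\tau}\qquad\text{for some }\tau>2.
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants. These constants, and the constants $c,C$ below, depend only on the law of $D$ and may change from line to line. For $s\in[0,1]$, define
\begin{equation}
\psi(s)=\begin{cases}s^{\tau-2}&\text{if }2<\tau<3,\\ s\log(\me/s)&\text{if }\tau=3,\\ s&\text{if }\tau>3,\end{cases}
\qquad\text{and}\qquad \varphi=\psi^{-1}.
\end{equation}
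In the three cases, $\varphi(\eps)$ is of order $\eps^{1/(\tau-2)}$, $\eps/\log(\me/\eps)$ and $\eps$.

\subsection{The configuration model}

Give each of $n$ vertices an independent number of half-edges with the law of $D$, adding one if the total is odd. Pair the half-edges uniformly, delete loops and merge parallel edges. The resulting graph is sampled once and does not change while the process runs.

\paragraph{The limiting tree.}
Let $D^*$ have the size-biased law $\pp(D^*=k)=k\pp(D=k)/\mu$. The local limit of the configuration model is the Galton--Watson tree $T$ in which the root $o$ has $D$ children and every other vertex independently has $D^*-1$ children~\cite[Chapter~4]{hofstad}. Averaging over both $T$ and the process, we define the density and the susceptibility by
\begin{equation}
\rho_\lambda(t)=\pp(o\in\xi_t),\qquad \chi(\lambda)=\ee\Big[d_o\int_0^\infty|\xi^o_t|\,\dd t\Big].
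\end{equation}
The infected fraction of the configuration model at time $t$ converges in probability to $\rho_\lambda(t)$, see Theorem~\ref{thm:local}. The density decreases in $t$ to the stationary density $\rho_\lambda(\infty)$, and the threshold is $\lambda_c=\inf\{\lambda:\rho_\lambda(\infty)>0\}$.

\begin{theorem}[Critical behavior]\label{thm:main}
Assume~\eqref{eq:tail} and $\lambda_c<3/2$. There is an $\eps_0>0$ such that the following hold for all $\eps\in[0,\eps_0]$ and $t\geq1$.
\begin{enumerate}[label=(\roman*)]
\item At and above the threshold, $\rho_{\lambda_c+\eps}(t)\asymp\varphi(\max(\eps,1/t))$. In particular, for $\tau\in(2,3)$,
\begin{equation}
\rho_{\lambda_c+\eps}(\infty)\asymp\eps^{1/(\tau-2)},\qquad \rho_{\lambda_c}(t)\asymp t^{-1/(\tau-2)}.
\end{equation}
\item Below the threshold, $c\,\varphi(1/t)\,\me^{-C\eps t}\leq\rho_{\lambda_c-\eps}(t)\leq C\varphi(1/t)\,\me^{-c\eps t}$.
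\item For $\eps>0$, $\chi(\lambda_c-\eps)\asymp1/\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:degree}
For $\lambda\in[\lambda_c,3/2]$, the stationary density among vertices of degree $k$ satisfies
\[
\lim_{t\to\infty}\pp(o\in\xi_t\mid d_o=k)\asymp\min(1,k\rho_\lambda(\infty)).
\]
\end{remark}

Thus the transition is continuous, and the susceptibility diverges exactly at $\lambda_c$. On both sides of the threshold, the density follows the critical curve until a time of order $1/|\lambda-\lambda_c|$. The condition on $\lambda_c$ can be checked from the mean degree alone:

\begin{theorem}[The threshold]\label{thm:threshold}
Assume~\eqref{eq:tail} and $\mu\geq5$. Then $1\leq\lambda_c\leq\mu/(\mu-8/5)<3/2$, so that Theorem~\ref{thm:main} applies.
\end{theorem}

No minimum degree is required. If $\pp(D=k)$ is proportional to $k^{-\tau}$ on $k\geq3$, then $\mu$ decreases in $\tau$ and equals $5.12\ldots$ at $\tau=3$, so all $\tau\in(2,3]$ are covered.

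\subsection{Sketch of the proof}

Heuristically, at density $\rho$ a vertex of degree $k$ is infected with probability of order $\min(1,k\rho)$. The target of a transmission has degree $D^*$, so it is already infected with probability of order
\[
\ee[\min(1,\rho D^*)]\asymp\psi(\rho).
\]
For $\tau<3$ this expectation is dominated by degrees of order $1/\rho$. The resulting equation $\rho'\approx(\lambda-\lambda_c)\rho-\rho\psi(\rho)$ gives Theorem~\ref{thm:main}(i) and (ii). This argument ignores transmissions back to vertices that were recently infected by the same chain, and these have a probability of order one.

We control them by showing that, for $\lambda\leq3/2$ and on every tree, the probability that an infection travels between two given vertices decays exponentially in time and defines a bounded operator on a weighted $\ell^2$ space. We then use that $\rho_\lambda(t)$ is the survival probability of a dual process. For the upper bound, we attach a hub to the boundary of a small dual cluster to make it large. A large cluster arises in this way from at most one hub, which limits the tail of the cluster size. For the lower bound, we join slightly subcritical clusters into a branching process.

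\subsection{Other random graph models}

The results depend on the network only through its local limit. Graphs $G_n$ converge locally in probability to $T$ if, for every $r$, the empirical distribution of their rooted balls of radius $r$ converges in probability to the law of the ball of radius $r$ around $o$.

\begin{theorem}[Density on finite graphs]\label{thm:local}
Let $G_n$ have $n$ vertices and converge locally in probability to $T$. For all $\lambda$ and $t$, the contact process on $G_n$ satisfies $|\xi_t|/n\to\rho_\lambda(t)$ in probability.
\end{theorem}

The hypothesis holds for the configuration model and for uniform simple graphs with given degrees, whenever the empirical degree distribution and its mean converge to those of $D$. It also holds for the rank-1 inhomogeneous random graph with i.i.d.\ weights of finite mean after isolated vertices are removed. In that case $D$ is a mixed Poisson variable conditioned to be positive~\cite[Chapters~3 and~4]{hofstad}.

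\subsection{Discussion}

\paragraph{The condition on the threshold.}
The bound $3/2$ comes only from Lemma~\ref{lem:two}. The thresholds measured in~\cite{cps06} for $\tau=2.75$, $2.5$ and $2.25$ correspond to $\lambda_c\approx1.37$, $1.26$ and $1.15$, all within our range. We prove nothing when $\lambda_c\geq3/2$. On very sparse networks, rare dense regions are expected to cause slow relaxation~\cite{jocm12}, so some condition may be necessary.

\paragraph{Finite networks.}
Our exponents describe the limit in which $n\to\infty$ first. By Theorem~\ref{thm:local} they are not affected by a degree cutoff that diverges with $n$. The finite-size exponents, which are expected to depend on the cutoff~\cite{cps08,bcp09}, remain open.

\paragraph{Relation with earlier methods.}
The weight function in Lemma~\ref{lem:two} adapts an idea of Pemantle~\cite{pem92} to unequal degrees. Hutchcroft~\cite{hut20} developed $\ell^2$-boundedness as a route to critical exponents in percolation. Lemma~\ref{lem:lip} is a version of the inequality of Aizenman and Newman~\cite{an84}, and the ghost field in Lemma~\ref{lem:tail} follows Aizenman and Barsky~\cite{ab87,ba91}. The induction from cluster size to survival time is due to Kozma and Nachmias~\cite{kn09}. The split of the degrees at $1/s$ in Lemma~\ref{lem:psi} is the one that Stegehuis~\cite{ste17} uses, with $s$ of order $k/n$, for the average nearest neighbor degree.

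\section{The contact process on the limiting tree}\label{sec:proof}

This section proves Theorem~\ref{thm:main}. Let $\lambda_*=\sup\{\lambda:\chi(\lambda)<\infty\}$. Throughout the section we assume only that $\lambda_*<3/2$, and we will show that $\lambda_*=\lambda_c$.

\subsection{Preliminaries}

We write $\pp_T$ and $\ee_T$ for probability and expectation given the tree. The parent of $z\neq o$ is $z^-$, and $T_z$ is the subtree formed by $z$ and its descendants. Degrees always refer to $T$, also when a process is restricted to a subtree. We put $\vol(S)=\sum_{x\in S}d_x$ and $\|u\|^2=\sum_xd_xu(x)^2$, and $\partial S$ is the outer vertex boundary of $S$.

Let $T^\circ$ be $T$ without the subtree of the first child of $o$. Since $\pp(D^*=k)/k=\pp(D=k)/\mu$, a subtree $T_z$ with $z\neq o$ satisfies
\begin{equation}\label{eq:bias}
\ee[\Phi(T_z)/d_z]=\ee[\Phi(T^\circ)]/\mu
\end{equation}
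for every $\Phi\geq0$. We also use the mass transport principle~\cite{al07}: for every nonnegative isomorphism-invariant $\Phi$, we have $\ee\sum_x\Phi(T,o,x)=\ee\sum_x\Phi(T,x,o)$.

\paragraph{The dual process.}
Place recovery marks at rate $1$ on every vertex, and arrows from $x$ to each neighbor $y$ at rate $\lambda/d_y$, as independent Poisson processes. A \emph{path} moves forward in time, avoids recovery marks and may follow arrows. Let $\eta^x_t$ be the set of vertices reached at time $t$ by paths from $(x,0)$. We call these vertices occupied and write $\eta_t=\eta^o_t$. The process restricted to a subtree uses only paths inside that subtree. Reversing time and the arrows gives the contact process, so that
\[
\rho_\lambda(t)=\pp(\eta_t\neq\varnothing),\qquad p_t(x,y):=\pp_T(y\in\eta^x_t)=\pp_T(x\in\xi^y_t).
\]
We often split a path at an arrow. The two parts use disjoint time intervals. By the Mecke formula, the expected number of such arrows is therefore the integral of the arrow rate times the probabilities of the two parts.

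Summing $d_{x_n}\prod_{i=1}^n(\lambda/d_{x_i})$ over all walks $x=x_0,\dots,x_n$ gives $\lambda^nd_x$. Hence the expected number of paths from $(x,0)$ to time $t$ with $n$ arrows, each weighted by the degree of its endpoint, is
\begin{equation}\label{eq:paths}
d_x\me^{-t}(\lambda t)^n/n!.
\end{equation}
The same count without recovery marks shows that only finitely many vertices are reached in finite time.

Let $A_t=\bigcup_{s\leq t}\eta_s$ and $A=A_\infty$, and let $\ell(x)$ be the total time for which $x$ is occupied. We measure the size of the dual cluster by
\[
V=\sum_xd_x\ell(x),\qquad U=\|\ell\|^2+\vol(A).
\]
By mass transport, $\chi=\ee V$. Thus $\chi\geq\int_0^\infty\rho_\lambda(t)\dd t$, and~\eqref{eq:paths} gives $\chi\leq\mu/(1-\lambda)$ for $\lambda<1$. It follows that $1\leq\lambda_*\leq\lambda_c$, so the hypothesis of Theorem~\ref{thm:main} implies $\lambda_*<3/2$. Quantities for the process on $T^\circ$ carry a superscript $\circ$.

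\paragraph{Two elementary estimates.}
The function $\psi$ is an increasing concave bijection of $[0,1]$, and $\psi(as)\leq2a^{\min(\tau-2,1/2)}\psi(s)$ for $a\leq 1$. Therefore
\begin{equation}\label{eq:reg}
\psi(as)\geq a\psi(s),\qquad\varphi(as)\geq ca^C\varphi(s)\qquad\text{for }a,s\in[0,1].
\end{equation}

\begin{lemma}\label{lem:psi}
Let $H(y)=\min(y,y^2)$. For $s\in(0,1]$,
\[
\ee[H(sD)]\leq Cs\psi(s),\qquad\ee[\min(1,sD)^2\ind{D\geq3}]\geq cs\psi(s).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:tail}, the degrees up to $1/s$ contribute $s^2\ee[D^2\ind{D\leq1/s}]\leq Cs\psi(s)$ to the first expectation. The larger degrees contribute $s\ee[D\ind{D>1/s}]\leq Cs^{\tau-1}\le Cs\psi(s)$. The second expectation equals
\[
2s^2\int_0^{1/s}y\,\pp(D>y,D\geq3)\,\dd y\geq cs^2\int_0^{1/s}y(1+y)^{1-\tau}\dd y\geq cs\psi(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
For $0<\lambda\leq\lambda'\leq2$, we have $\rho_\lambda(t)\geq(\lambda/\lambda')^{12t}(\rho_{\lambda'}(t)-\mu\me^{-t})$.
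\end{lemma}
\begin{proof}
By~\eqref{eq:paths}, at rate $\lambda'$ a path from $(o,0)$ to time $t$ with more than $12t$ arrows exists with probability at most $\mu\me^{-t}\sum_{n\geq1}(\me/6)^n\leq\mu\me^{-t}$. Keeping each arrow with probability $\lambda/\lambda'$ gives the process at rate $\lambda$. A given path with at most $12t$ arrows is kept with probability at least $(\lambda/\lambda')^{12t}$.
\end{proof}

\subsection{Decay and survival}

The theorem follows from one upper and one lower bound.

\begin{proposition}[Decay]\label{prop:decay}
For $\lambda\in[1/2,\lambda_*)$ and $t\geq1$, we have $\rho_\lambda(t)\leq C\varphi(1/t)\,\me^{-ct/\chi(\lambda)}$.
\end{proposition}

\begin{proposition}[Survival]\label{prop:survival}
For small $\eps>0$, we have $\rho_{\lambda_*+\eps}(\infty)\geq c\varphi(\eps)$ and $\chi(\lambda_*-\eps)\asymp1/\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
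A path to time $t$ has finitely many arrows, so $\rho_\lambda(t)$ is left-continuous in $\lambda$. Proposition~\ref{prop:decay} therefore gives $\rho_{\lambda_*}(t)\leq C\varphi(1/t)$. Proposition~\ref{prop:survival} gives $\lambda_c=\lambda_*$ and part (iii). By Lemma~\ref{lem:compare} and Proposition~\ref{prop:survival}, for large $t$,
\begin{equation}\label{eq:critlow}
\rho_{\lambda_c}(t)\geq\me^{-12}\big(\rho_{\lambda_c+1/t}(\infty)-\mu\me^{-t}\big)\geq c\varphi(1/t).
\end{equation}
For bounded $t$, all lower bounds follow from $\rho_\lambda(t)\geq\me^{-t}$.

The lower bound in (i) holds because $\rho_{\lambda_c+\eps}(t)$ is at least both $\rho_{\lambda_c}(t)$ and $\rho_{\lambda_c+\eps}(\infty)$. For the upper bound, let $t'=\min(t,1/\eps)$. By Lemma~\ref{lem:compare},
\[
\rho_{\lambda_c+\eps}(t)\leq\rho_{\lambda_c+\eps}(t')\leq\me^{12}\rho_{\lambda_c}(t')+\mu\me^{-t'}\leq C\varphi(1/t').
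\]
In (ii), the upper bound follows from Proposition~\ref{prop:decay} and (iii). The lower bound follows from~\eqref{eq:critlow} and Lemma~\ref{lem:compare} with $\lambda'=\lambda_c$.
\end{proof}

It remains to prove the two propositions.

\subsubsection{The two-point function}

Let $\zeta(1)=0.01$ and $\zeta(d)=1.355(d-1)/(2d+3/2)$ for $d\geq2$, and define
\[
f(d)=\frac{3}{(2d+3/2)(1-\zeta(d))}.
\]
Then $f(1)=0.865\ldots$, and $f(d)=3/(3.5+0.645(d-1))$ for $d\geq2$. For all $d\geq1$,
\begin{equation}\label{eq:f}
f(d)\leq1,\qquad\tfrac12\leq df(d)\leq5,\qquad(d-1)f(d)^2\leq\vartheta^2:=\tfrac{9}{9.03},\qquad\tfrac32f(d)(1+\zeta(d))\leq1.354.
\end{equation}
The third bound is the inequality between the arithmetic and geometric means. In the fourth, the left side is below $1.312$, $1.3532$, $1.279$ and $1.183$ for $d=1,2,3,4$. For $d\geq5$ it is below $\frac32\cdot0.5\cdot1.68=1.26$.

Let $K(x,y)$ be the product of $f(d_z)$ over the vertices $z$ on the geodesic from $x$ to $y$, including both endpoints.

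\begin{lemma}\label{lem:two}
Let $\delta=10^{-4}$. For $\lambda\leq3/2$, on every locally finite tree,
\[
p_t(x,y)\leq2d_x\me^{-\delta t}K(x,y).
\]
\end{lemma}
\begin{proof}
By monotonicity we may take $\lambda=3/2$. In this proof the tree is rooted at $x$. Let $a_x=1$, and for $z\neq x$ let
\[
a_z=f(d_z)\,a_{z^-},\qquad b_z=\frac{1+\zeta(d_z)}{2+\lambda/d_{z^-}}\,a_z\leq a_z.
\]
For a finite set $\xi$, give $z\in\xi$ the weight $b_z$ if its parent is in $\xi$, and $a_z$ otherwise. Let $W(\xi)$ be the total weight. By the last bound in~\eqref{eq:f}, for $z\neq x$,
\begin{equation}\label{eq:children}
\frac{\lambda}{d_z}\sum_{w:w^-=z}b_w\leq\frac{1.354(d_z-1)}{2d_z+\lambda}\,a_z\leq(\zeta(d_z)-\delta)a_z.
\end{equation}
For $z=x$ the left side is at most $0.677$.

We bound the drift of $W$ under the contact process by charging each term to an infected vertex.
\begin{itemize}
\item A recovery of $z$ removes its weight, which we charge to $z$. It also raises the weight of each infected child $w$ by $a_w-b_w$, which we charge to $w$.
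\item When $z$ infects a healthy child $w$, $W$ grows by at most $b_w$. We charge the full sum in~\eqref{eq:children} to $z$, and the correction $-\lambda b_w/d_z$ to each infected child $w$.
\item When $z$ infects its healthy parent, $W$ grows by at most $a_{z^-}-(a_z-b_z)$, which we charge to $z$.
\end{itemize}
An infected root is charged at most $-1+0.677$. For $z\ne x$, write $d=d_z$ and $\zeta=\zeta(d)$. If the parent of $z$ is infected, then $z$ is charged at most
\[
-b_z+(\zeta-\delta)a_z+(a_z-b_z)-\lambda b_z/d_{z^-}=-\delta a_z.
\]
If the parent is healthy, we use $b_z\leq(1+\zeta)a_z/2$ and $1/f(d)=(1-\zeta)(d/\lambda+1/2)$. Then $z$ is charged at most
\[
a_z\Big(-1+\zeta-\delta+\frac\lambda d\Big(\frac1{f(d)}-\frac{1-\zeta}2\Big)\Big)=-\delta a_z.
\]
So the drift is at most $-\delta W$, and $\me^{\delta t}W(\xi^y_t)$ is a nonnegative supermartingale. Hence
\[
\pp_T(x\in\xi^y_t)\leq\ee_TW(\xi_t^y)\leq\me^{-\delta t}a_y=\me^{-\delta t}K(x,y)/f(d_x)\le 2d_x\me^{-\delta t}K(x,y).\qedhere
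\]
\end{proof}

In particular, $\ee_T\ell(o)\leq C$ for every tree when $\lambda\le3/2$.

\begin{lemma}\label{lem:l2}
For all $u,v\geq0$, we have $\sum_{x,y}d_xu(x)K(x,y)d_yv(y)\leq C\|u\|\|v\|$.
\end{lemma}
\begin{proof}
We may assume that $u$ and $v$ have finite support. Let $I_u(z)=\sum_{x\in T_z}K(z,x)d_xu(x)$, where $T_o=T$. If $z$ is the vertex closest to $o$ on the geodesic from $x$ to $y$, then $K(x,y)=K(z,x)K(z,y)/f(d_z)$. The sum is thus at most $\sum_zI_u(z)I_v(z)/f(d_z)$. By the Cauchy--Schwarz inequality, it suffices to show that $\sum_zI_u(z)^2/f(d_z)\leq C\|u\|^2$. We have
\begin{equation}\label{eq:I}
I_u(z)=f(d_z)\Big(d_zu(z)+\sum_{w:w^-=z}I_u(w)\Big).
\end{equation}
For $z\neq o$, \eqref{eq:f} and~\eqref{eq:I} give $I_u(z)\leq5u(z)+\vartheta(\sum_{w^-=z}I_u(w)^2)^{1/2}$. The triangle inequality in $\ell^2$ then gives $(\sum_{z\neq o}I_u(z)^2)^{1/2}\leq5\|u\|/(1-\vartheta)$. For every $z$, \eqref{eq:I} also gives
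\[
I_u(z)^2/f(d_z)\leq10\Big(d_zu(z)^2+\sum_{w:w^-=z}I_u(w)^2\Big).
\]
Summing over $z$ completes the proof.
\end{proof}

\subsubsection{Moments of the susceptibility}

We next show that the susceptibility of a vertex is comparable to its average, even when the vertex is a hub. Fix a time horizon $t\in[1,\infty]$ and define
\[
g(x,y)=\frac1{d_x}\int_0^tp_s(x,y)\,\dd s,\qquad X(v)=\sum_xd_x\big(g(v,x)+g(x,v)\big),\qquad\chi_t=\ee\sum_xd_o\,g(o,x)\,d_x.
\]
Then $\chi_\infty=\chi$ and $\chi_t\geq1/2$, and $g\leq CK$ by Lemma~\ref{lem:two}. After this subsection we only use $t=\infty$.

\begin{lemma}\label{lem:moment}
For $\lambda\leq3/2$, we have $\ee[X(o)^4\mid d_o]\leq C\chi_t^4$.
\end{lemma}
\begin{proof}
By monotone convergence we may take $t<\infty$. Let $g_v$ and $X_v$ be the analogues of $g$ and $X(v)$ for the process restricted to $T_v$, so that $X_o=X(o)$. By~\eqref{eq:paths} and $\ee_T|\xi^v_s|\leq\me^{\lambda s}$, these variables $X_v$ are bounded by a constant that depends on $t$. The $X_z$ with $z\neq o$ have a common law. Let $m_1$ be its mean and $m_4$ its $L^4$-norm. By~\eqref{eq:bias} and mass transport, $m_1\leq\ee[d_oX(o)]/\mu=2\chi_t/\mu$.

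Let $z\in T_v\setminus\{v\}$ and $x\in T_z$. Split a path from $v$ to $x$ at its last arrow into $T_z$, and a path from $x$ to $v$ at its first arrow out of $T_z$. This gives
\begin{equation}\label{eq:split}
g_v(v,x)\leq\lambda\,g(v,z^-)\,g_z(z,x),\qquad g_v(x,v)\leq\lambda\,g_z(x,z)\,g(z^-,v).
\end{equation}
Let $z$ range over the descendants of $v$ at distance $r$. By~\eqref{eq:f}, the sum of $K(v,x)d_x$ over the descendants $x$ at distance $j$ is at most $5^{j+1}$. Using~\eqref{eq:split} and~\eqref{eq:f}, we obtain
\[
X_v\leq C5^r+C\sum_zK(v,z^-)X_z,\qquad\sum_zK(v,z^-)\leq5^r,\qquad\sum_zK(v,z^-)^2\leq5\vartheta^{2(r-1)},
\]
where $C$ does not depend on $r$. Condition on the degrees in $T_v$ at distance less than $r$ from $v$. The coefficients are then fixed and the $X_z$ are i.i.d. For centered i.i.d.\ variables, $\ee(\sum_ik_iZ_i)^4\leq3(\sum_ik_i^2)^2\ee Z_1^4$. Therefore
\[
\ee[X_v^4\mid d_v]^{1/4}\leq C5^r(1+m_1)+C\vartheta^rm_4.
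\]
Fix $r$ with $C\vartheta^r\leq1/2$. Taking $v\neq o$ gives $m_4\leq C\chi_t$, and then taking $v=o$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lip}
The function $1/\chi$ is Lipschitz on $[0,3/2]$. In particular, $\chi$ is continuous on $[0,\lambda_*)$ and $\chi(\lambda_*-\eps)\geq c/\eps$.
\end{lemma}
\begin{proof}
Let $\lambda<\lambda'\leq3/2$ and $t<\infty$, and let primes refer to $\lambda'$. We obtain the process at rate $\lambda'$ by adding extra arrows. Splitting a path at its first extra arrow gives
\[
g'(o,x)\leq g(o,x)+(\lambda'-\lambda)\sum_y\sum_{z\sim y}g(o,y)\,g'(z,x).
\]
Multiply by $d_od_x$, sum over $x$, and use mass transport to exchange $o$ and $y$. The Cauchy--Schwarz inequality and a second mass transport then give
\[
\frac{\chi'_t-\chi_t}{\lambda'-\lambda}\leq\ee\sum_{z\sim o}X(o)X'(z)\leq\ee[d_oX(o)^2]^{1/2}\,\ee[d_oX'(o)^2]^{1/2}\leq C\chi_t\chi'_t,
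\]
by Lemma~\ref{lem:moment}. So $0\leq1/\chi_t-1/\chi_t'\leq C(\lambda'-\lambda)$, and we let $t\to\infty$. The last claim follows because $1/\chi$ vanishes on $(\lambda_*,3/2]$.
\end{proof}

\subsubsection{Occupation times}

For $h\geq0$, write $\ee_hZ=\ee[Z\me^{-hV}]$. For $z\neq o$, let $\bar\ell_z$ and $\bar V_z$ be the values of $\ell(z^-)$ and $V$ for the process restricted to the complement of $T_z$. The quantity
\[
S(h)=\ee\sum_{z\neq o}\bar\ell_z\,\me^{-4\bar\ell_z}\,\me^{-h\bar V_z}
\]
counts the opportunities to attach a new subtree to the cluster.

\begin{lemma}\label{lem:occ}
For $\lambda<\lambda_*$ and $h\geq0$, both on $T$ and on $T^\circ$,
\[
\ee_hU\leq C(1+\ee_hV),\qquad\ee_hV\leq C(1+S(h)).
\]
\end{lemma}
\begin{proof}
Write $\ell(x)^2=2\int_0^\infty\ind{x\in\eta_s}\int_s^\infty\ind{x\in\eta_r}\,\dd r\,\dd s$, and condition on the tree and on the process up to time $s$. The inner integral and $V$ both increase with the arrows and decrease with the recovery marks. By the Harris--FKG inequality, the inner integral is negatively correlated with $\me^{-hV}$. By Lemma~\ref{lem:two}, its conditional mean is at most $C\sum_{y\in\eta_s}d_yK(y,x)$. With Lemma~\ref{lem:l2} we get
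\begin{equation}\label{eq:l2}
\ee_h\|\ell\|^2\leq C\,\ee_h\int_0^\infty\sum_{x,y\in\eta_s}d_xK(x,y)d_y\,\dd s\leq C\,\ee_h\int_0^\infty\vol(\eta_s)\,\dd s=C\,\ee_hV.
\end{equation}
Every $z\in A\setminus\{o\}$ receives an arrow from $z^-$ while $z^-$ is occupied. Adding an arrow does not decrease $V$, so the Mecke formula gives $d_z\ee_T[\ind{z\in A}\me^{-hV}]\leq\lambda\ee_T[\ell(z^-)\me^{-hV}]$. Hence $\ee_h\vol(A)\leq\mu+\lambda\ee_hV$, which proves the first bound.

For the second bound, note that
\[
V\leq\ell(o)+\sum_{z\neq o}\big(\ell(z^-)+\ell(z)\big).
\]
The terms with $\max(\ell(z^-),\ell(z))>L$ add up to at most $2\|\ell\|^2/L$. By~\eqref{eq:l2}, we can fix $L$ so that they contribute at most half of the finite quantity $\ee_hV$. We have $\bar\ell_z\leq\ell(z^-)$, with equality when $z\notin A$. So each remaining term is at most
\[
\ind{\bar\ell_z\leq L}\big(\bar\ell_z+2L\ind{z\in A}\big).
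\]
Given the tree and the restricted process, $z\in A$ has probability $1-\me^{-\lambda\bar\ell_z/d_z}\leq\lambda\bar\ell_z$. Since $V\geq\bar V_z$, the remaining terms contribute at most $(1+3L)\me^{4L}S(h)$. Finally, $\ee\ell(o)\leq C$.
\end{proof}

\subsubsection{The size of the cluster}

\begin{lemma}\label{lem:tail}
For $\lambda\in[1/2,\lambda_*)$ and $v\geq1$, the probability $P=\pp(U>v)$ satisfies $P\psi(P)\leq C/v$.
\end{lemma}
\begin{proof}
Let $h\in(0,1]$, and place independent \emph{ghost points} at rate $hd_x$ on every vertex $x$. The probability that the process meets a ghost point is $M=M(h)=1-\ee\me^{-hV}$. The first occupation period of $o$ shows that $M\geq M^\circ\geq h/2$. A path to a ghost point either ends at $o$ or has a last arrow out of $o$. By $\ee_T\ell(o)\leq C$ and~\eqref{eq:bias},
\begin{equation}\label{eq:MM}
M\leq C(h+M^\circ)\leq CM^\circ.
\end{equation}

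For $z\neq o$, let $\sigma_z$ be the first time at which $z$ is occupied. Call a child $w$ of $z$ \emph{good} if there is an arrow from $z$ to $w$ during $[\sigma_z,\sigma_z+1]$, and a path inside $T_w$ leads from the first such arrow to a ghost point. Let $E_z$ be the event that
\begin{itemize}
\item the process restricted to the complement of $T_z$ meets no ghost point,
\item $\sigma_z<\infty$, and $z$ has no recovery mark during $[\sigma_z,\sigma_z+1]$,
\item $z$ has at least two good children.
\end{itemize}
These events are almost surely disjoint. Indeed, suppose that $E_z$ and $E_{z'}$ occur with $\sigma_z<\sigma_{z'}$. A path from $(o,0)$ to $(z,\sigma_z)$ avoids $T_{z'}$. In particular $z\notin T_{z'}$, so $T_{z'}$ meets the subtree of at most one child of $z$. The path can thus be continued to a ghost point without entering $T_{z'}$, which contradicts $E_{z'}$.

The time $\sigma_z$ is determined by the restricted process and the arrows from $z^-$ to $z$. Given these and $d_z$, and if $\sigma_z<\infty$, the children of $z$ are good independently with a common probability $q$. Since $1-\me^{-\lambda/d_w}\geq c/d_w$, \eqref{eq:bias} and~\eqref{eq:MM} give $q\geq cM^\circ\geq cM$. For $k\geq3$,
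\[
\pp(\mathrm{Bin}(k-1,q)\geq2)\geq c\min(1,qk)^2,\qquad1-\me^{-\lambda\bar\ell_z/k}\geq\bar\ell_z\me^{-4\bar\ell_z}/(2k).
\]
The degree $d_z$ has the law of $D^*$ and is independent of the restricted process. We sum over $z$ and use Lemma~\ref{lem:psi} and~\eqref{eq:reg} to obtain
\[
M\geq\ee\sum_{z\neq o}\mathbf 1_{E_z}\geq c\,S(h)\,\ee[\min(1,qD)^2\ind{D\geq3}]\geq c\,S(h)\,M\psi(M).
\]
So $S(h)\psi(M)\leq C$. Since $M'(h)=\ee_hV$, Lemma~\ref{lem:occ} gives $\psi(M)M'\leq C$. Also $M(0+)=0$, because $V$ is finite. Integrating and using the concavity of $\psi$, we find
\begin{equation}\label{eq:Mbound}
\tfrac12M\psi(M)\leq\int_0^M\psi(s)\,\dd s\leq Ch.
\end{equation}
Now take $h=1/v$. We have $hM'\leq M$ by concavity, and $h\le2M$. So Lemma~\ref{lem:occ} gives
\[
P\leq M+h\,\ee_hU\leq M+Ch(1+M')\leq CM.
\]
The lemma follows from~\eqref{eq:Mbound} and~\eqref{eq:reg}.
\end{proof}

\subsubsection{From cluster size to survival time}

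Let $\mathcal F_s$ be generated by $(\eta_r)_{r\leq s}$ and the degrees of the vertices in $A_s\cup\partial A_s$. Define
\[
Y_s=\sum_{x\in\eta_s}\sum_{y\in A_s}d_xK(x,y)d_y.
\]
By Lemma~\ref{lem:l2}, there is a constant $C_1$ such that
\begin{equation}\label{eq:Y}
\int_0^\infty Y_s\,\dd s\leq C\|\ell\|\vol(A)^{1/2}\leq C_1U.
\end{equation}
In this subsection $\lambda\in[1/2,\lambda_*)$, and we write $\rho$ for $\rho_\lambda$.

\begin{lemma}\label{lem:restart}
For every bounded $(\mathcal F_s)$-stopping time $\sigma$,
\[
\pp(\eta_{\sigma+t}\neq\varnothing\mid\mathcal F_\sigma)\leq CY_\sigma\Big(\me^{-\delta t}+\int_0^t\me^{-\delta(t-r)}\rho(r)\,\dd r\Big).
\]
\end{lemma}
\begin{proof}
Let $A^+=A_\sigma\cup\partial A_\sigma$. A path from $\eta_\sigma$ to time $\sigma+t$ either ends in $A^+$, or has a last arrow from some $z\in A^+$ to a child $w\notin A^+$. After that arrow it stays in $T_w$. Let $\theta_r(T_w)$ be the probability, given $T_w$, that the process in $T_w$ started from $w$ survives for time $r$. Given $T$ and $\mathcal F_\sigma$, the survival probability is at most
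\[
\sum_{x\in\eta_\sigma}\sum_{z\in A^+}\Big(p_t(x,z)+\sum_{w\notin A^+:\,w^-=z}\int_0^tp_{t-r}(x,z)\frac{\lambda}{d_w}\theta_r(T_w)\,\dd r\Big).
\]
We replace $p$ by the bound of Lemma~\ref{lem:two}, which is $\mathcal F_\sigma$-measurable. The transition rates up to time $\sigma$ depend only on the degrees in $A^+$, so given $\mathcal F_\sigma$ the trees $T_w$ have their original law. By~\eqref{eq:bias}, $\ee[\theta_r(T_w)/d_w\mid\mathcal F_\sigma]\leq\rho(r)$. This proves the claim with $\sum_{x\in\eta_\sigma}\sum_{z\in A^+}d_xK(x,z)d_z$ in place of $Y_\sigma$. That sum is at most $6Y_\sigma$, because $K(x,z)d_z\leq5K(x,z^-)$ for $z\in\partial A_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
We first prove the bound without the exponential factor. Let $v\geq1$. Let $\sigma$ be the first $s\in[t,2t]$ with $Y_s\leq C_1v/t$, and let $\sigma=2t$ if there is none. By~\eqref{eq:Y}, there is such an $s$ when $U\leq v$. We apply Lemma~\ref{lem:restart} with duration $2t$ on the $\mathcal F_\sigma$-measurable event $\{\eta_t\neq\varnothing,\,Y_\sigma\leq C_1v/t\}$. This gives
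\begin{equation}\label{eq:rec}
\rho(4t)\leq\pp(U>v)+C\,\frac vt\,\rho(t)\big(\rho(t)+\me^{-\delta t}\big).
\end{equation}
We show by induction on $j$ that $\rho(t)\leq\varphi(t_0/t)$ for $t=4^jt_0$, where $t_0$ is a large constant. The case $j=0$ holds because $\varphi(1)=1$. Suppose that $\rho(t)\leq R:=\varphi(t_0/t)$. For large $t_0$ we also have $\me^{-\delta t}\leq R$, by~\eqref{eq:reg}. Take $v=\kappa t/R$, where $\kappa$ is a small constant and $\kappa t_0$ is large. By Lemma~\ref{lem:tail}, $P=\pp(U>v)$ satisfies
\[
P\psi(P)\leq\frac{C}{\kappa t_0}R\psi(R).
\]
So $P\leq R$, and then~\eqref{eq:reg} gives $P\leq C(\kappa t_0)^{-1/2}R$. Now~\eqref{eq:rec} yields
\[
\rho(4t)\leq C\big((\kappa t_0)^{-1/2}+\kappa\big)R.
\]
By~\eqref{eq:reg}, this is at most $\varphi(t_0/(4t))$ if we first choose $\kappa$ small and then $t_0$ large. This completes the induction. Since $\rho$ is decreasing,
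\begin{equation}\label{eq:poly}
\rho(t)\leq C\varphi(1/t)\qquad\text{for all }t\geq1.
\end{equation}

For the exponential factor, let $t_1=\Lambda\chi$, where $\Lambda\geq2/\delta$ is a large constant. By~\eqref{eq:Y} and Lemma~\ref{lem:occ} with $h=0$, some deterministic $s\leq t_1$ has $\ee Y_s\leq C/\Lambda$. Lemma~\ref{lem:restart} then gives
\begin{equation}\label{eq:rec2}
\rho(t+t_1)\leq\frac C\Lambda\Big(\me^{-\delta t}+\int_0^t\me^{-\delta(t-r)}\rho(r)\,\dd r\Big).
\end{equation}
Let $Q=\me^3(\rho(t_1)+\me^{-\delta t_1/2})$. We claim that $\rho(t)\leq Q\me^{-t/t_1}$ for all $t\geq t_1$. This is clear on $[t_1,3t_1]$. Suppose that it holds on $[t_1,t]$ for some $t\geq2t_1$. Since $1/t_1\leq\delta/2$, the bracket in~\eqref{eq:rec2} is at most
\[
C\me^{-\delta(t-t_1)}+CQ\me^{-t/t_1}\leq CQ\me^{-t/t_1}.
\]
For large $\Lambda$ the claim therefore holds at $t+t_1$, and it follows by induction over intervals of length $t_1$.

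By~\eqref{eq:poly} and~\eqref{eq:reg}, $Q\leq C\varphi(1/t_1)\leq C(t/t_1)^C\varphi(1/t)$ for $t\geq t_1$. So $\rho(t)\leq C\varphi(1/t)\me^{-t/(2t_1)}$ for $t\geq t_1$. For $1\le t\leq t_1$ the same bound follows from~\eqref{eq:poly}.
\end{proof}

\subsubsection{An embedded branching process}

Let $F(y)=\me^{-y}-1+y$. The next lemma takes the place of a second moment bound for $V$.

\begin{lemma}\label{lem:F}
For $\lambda<\lambda_*$ and $0<h\chi\leq1$, we have $\ee F(hV)\leq Ch\chi^2\psi(h\chi)$.
\end{lemma}
\begin{proof}
Fix the tree, and let $m(\eta)$ be the mean of $V$ for the process started from the set $\eta$. Then $Z_t=\int_0^t\vol(\eta_s)\dd s+m(\eta_t)$ is a nonnegative martingale of finite variation that converges to $V$. The function $m$ is monotone and subadditive. So when the state of $x$ changes, $Z$ jumps by at most $m(\{x\})\leq d_xX(x)$ in absolute value.

On $[0,\infty)$, both $F'$ and $F''$ lie in $[0,1]$. Hence $F(b)-F(a)-F'(a)(b-a)\leq H(|b-a|)$ for $a,b\geq0$. Apply Dynkin's formula to $F(hZ_t)$, stopped at time $n$ or on leaving the ball of radius $n$. The first-order terms cancel because $Z$ is a martingale. By Fatou's lemma, $\ee_TF(hV)$ is at most the expected sum of $H(hd_xX(x))$ over all changes of state, where the initial occupation of $o$ counts as a change. The expected number of recoveries at $x$ is $\ee_T\ell(x)=d_og(o,x)$, and every occupation ends with a recovery. Thus
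\[
\ee_TF(hV)\leq2\sum_xd_o\,g(o,x)\,H(hd_xX(x)).
\]
By mass transport and Lemma~\ref{lem:moment},
\begin{align*}
\ee F(hV)&\leq2\,\ee\big[X(o)H(hd_oX(o))\big]\\
&\leq2\,\ee\min\big(hd_o\,\ee[X(o)^2\mid d_o],\ h^2d_o^2\,\ee[X(o)^3\mid d_o]\big)\leq C\chi\,\ee H(h\chi D).
\end{align*}
Lemma~\ref{lem:psi} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:survival}]
Let $\lambda<\lambda_*$ and $\eps\leq1/2$. Adding extra arrows from $x$ to $y$ at rate $\eps/d_y$ gives the process at rate $\lambda+\eps$.

Run the process at rate $\lambda$ on $T^\circ$ until it dies out. Condition on its trajectory and on the degrees in the finite set $A^\circ$. For $z\in\partial A^\circ$, with the boundary taken in $T^\circ$, write $l_z=\ell^\circ(z^-)$. The only information about $T_z$ is that no original arrow went from $z^-$ to $z$ while $z^-$ was occupied. Call $z$ \emph{hit} if an extra arrow did so. The boundary vertices are conditionally independent, and the conditional probability that $d_z=k$ and $z$ is hit is at least
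\[
\pp(D^*=k)\,\me^{-\lambda l_z/k}\big(1-\me^{-\eps l_z/k}\big)\geq\pp(D=k)\,\frac\eps\mu\,l_z\me^{-2l_z}.
\]
Using additional randomness, we select among the hit vertices so that the probability that $d_z=k$ and $z$ is selected equals the right side. The subtree of a selected vertex is then an independent copy of $T^\circ$ whose marks have not been examined. We repeat the construction in this subtree, starting at the time when $z$ is first hit.

The selected vertices form a Galton--Watson process, and all of them are reached at rate $\lambda+\eps$. Only finitely many vertices are reached in finite time, so the survival probability of this Galton--Watson process is at most $\rho_{\lambda+\eps}(\infty)$. Let $B=\sum_{z\in\partial A^\circ}l_z\me^{-2l_z}$, so that $B\leq V^\circ\leq V$. The number of offspring $N$ satisfies
\begin{equation}\label{eq:N}
\ee N=\frac\eps\mu\,\ee B,\qquad1-\ee(1-s)^N\geq1-\ee\me^{-hB}\geq h\,\ee B-\ee F(hV),\qquad\text{where }h=\frac{\eps s}{\mu}.
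\end{equation}

We next bound $\ee B$ from below. Given the process restricted to $T^\circ\setminus T_z$, the vertex $z$ is never occupied with probability at least $\me^{-2\bar\ell_z}$, and in that case $\ell^\circ(z^-)=\bar\ell_z$. So $\ee B\geq S^\circ(0)$. By~\eqref{eq:split} with $v=z^-=o$, together with $\ee_T\ell(o)\le C$ and~\eqref{eq:bias}, we have $\chi\leq C(1+\ee V^\circ)$. Lemma~\ref{lem:occ} now gives a constant $c_1\in(0,1]$ such that
\begin{equation}\label{eq:B}
\ee B\geq c_1\chi-C.
\end{equation}

First take $\eps=(\lambda_*-\lambda)/2$, with $\lambda$ close to $\lambda_*$. The process at rate $\lambda+\eps$ dies out, so $\ee N\leq1$. By~\eqref{eq:N} and~\eqref{eq:B}, $\chi(\lambda)\leq C/(\lambda_*-\lambda)$. With Lemma~\ref{lem:lip}, this proves the second statement.

For the first statement, let $\eps$ be small. By Lemma~\ref{lem:lip}, there is a $\lambda<\lambda_*$ with $\chi(\lambda)=2\mu/(c_1\eps)$. Take $s=c_1\varphi(c_2\eps)/2$, where $c_2$ is a small constant. Then $h\chi=2s/c_1=\varphi(c_2\eps)$. By~\eqref{eq:N}, \eqref{eq:B} and Lemma~\ref{lem:F},
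\[
1-\ee(1-s)^N\geq h\chi\Big(c_1-\frac C\chi-C\chi\psi(h\chi)\Big)\geq\frac{2s}{c_1}\big(c_1-C\eps-Cc_2\big)\geq s
\]
when $c_2$ and $\eps$ are small. The map $s\mapsto1-\ee(1-s)^N$ is increasing, and its iterates started from $1$ converge to the survival probability. That probability is therefore at least $s$. By~\eqref{eq:reg},
\[
\rho_{\lambda_*+\eps}(\infty)\geq\rho_{\lambda+\eps}(\infty)\geq s\geq c\varphi(\eps).\qedhere
\]
\end{proof}

\subsection{Vertices of degree $k$}

We now prove Remark~\ref{rem:degree}. Let $\theta^\circ$ be the probability that the dual process on $T^\circ$ survives forever. Let $\theta_k$ be the same probability on $T$, given $d_o=k$. Since $\ee_T\ell(o)\leq C$, only finitely many arrows leave $o$ while it is occupied. If the process survives, one of them starts a process that survives inside the subtree of a child. By~\eqref{eq:bias}, $\theta_k\leq Ck\theta^\circ$, and averaging over $k$ gives $\theta^\circ\leq\rho_\lambda(\infty)\leq C\theta^\circ$. Conversely, using only the arrows that leave $o$ during $[0,1]$ gives
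\[
\theta_k\geq\me^{-1}\big(1-(1-c\theta^\circ)^k\big)\geq c\min(1,k\theta^\circ).
\]

\section{Proofs of Theorems~\ref{thm:threshold} and~\ref{thm:local}}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\lambda=\mu/(\mu-8/5)\leq25/17$. It suffices to show that $\chi(\lambda)=\infty$. Then $1\leq\lambda_*\leq\lambda<3/2$, and Section~\ref{sec:proof} gives $\lambda_c=\lambda_*$.

Fix the tree and a geodesic $o=x_0,\dots,x_n$, and consider the contact process $\xi^o$. Let $r_i=\lambda/d_{x_i}$ and $q_i=r_i/(1+r_i)$. The vertex $x_1$ is infected with probability at least $q_0$. For $1\le i<n$, at the moment when $x_i$ is first infected, $x_{i-1}$ is infected as well. Let $\pi_i$ be the probability that these two vertices then infect $x_{i+1}$ without help from other vertices. Conditioning on the first transition gives
\[
(2+r_i)\pi_i=r_i+\frac{r_i+r_i\pi_i}{1+2r_i}+q_{i-1}\pi_i.
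\]
The three terms correspond to an infection of $x_{i+1}$, a recovery of $x_{i-1}$ and a recovery of $x_i$. Since $d_{x_i}\geq2$, we have $q_i\leq3/7$, and so
\[
\pi_i=\frac{q_i}{1-q_{i-1}(1-q_i^2)/2}\geq\frac{q_i}{1-0.4\,q_{i-1}}.
\]
By the strong Markov property, $x_n$ is infected at some time with probability at least
\[
0.6\,q_0\prod_{i=1}^{n-1}\frac{q_i}{1-0.4\,q_i}=0.6\,q_0\prod_{i=1}^{n-1}\frac{\lambda}{d_{x_i}+0.6\lambda}.
\]
The function $u\mapsto(1-u)/(1+0.6\lambda u)$ is convex and $\ee[1/D^*]=1/\mu$. Jensen's inequality gives
\[
\ee\Big[\frac{\lambda(D^*-1)}{D^*+0.6\lambda}\Big]\geq\frac{\lambda(\mu-1)}{\mu+0.6\lambda}=1.
\]
So the expected number of vertices in generation $n$ that are ever infected is bounded away from zero. Each of them stays infected for an expected time of at least one, and hence $\chi(\lambda)=\infty$.
\end{proof}

\subsection{Finite graphs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
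By duality, $|\xi_t|$ has the law of the number of vertices $x$ with $\eta^x_t\neq\varnothing$. Let $J_r(x)$ indicate that $\eta^x$ reaches distance $r$ from $x$ by time $t$. Let $J'_r(x)$ indicate that $\eta^x_t\neq\varnothing$ and $J_r(x)=0$. Then
\[
J'_r(x)\leq\ind{\eta^x_t\neq\varnothing}\leq J'_r(x)+J_r(x).
\]
Given the graph, the means of $J_r(x)$ and $J'_r(x)$ depend only on the ball of radius $r+1$ around $x$. The indicators of two vertices at distance more than $2r$ are conditionally independent. By local convergence the ball sizes are tight, so the fraction of pairs within distance $2r$ tends to zero in probability. By Chebyshev's inequality, the averages of $J_r$ and $J'_r$ over $G_n$ converge in probability to $\ee J_r(o)$ and $\ee J'_r(o)$, computed on $T$. The dual process on $T$ reaches finitely many vertices by time $t$. So these limits tend to $0$ and $\rho_\lambda(t)$ as $r\to\infty$.
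\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{ab87} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem{an84} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984), 107--143.

\bibitem{al07} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{ba91} D.~J. Barsky and M.~Aizenman. Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} 19 (1991), 1520--1536.

\bibitem{bw98} D.~J. Barsky and C.~C. Wu. Critical exponents for the contact process under the triangle condition. \emph{J. Stat. Phys.} 91 (1998), 95--124.

\bibitem{bkv} Z.~Bartha, J.~Komj\'athy and D.~Valesin. Degree-penalized contact processes. \emph{Forum Math. Sigma} 14 (2026), e6.

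\bibitem{bcp09} M.~Bogu\~n\'a, C.~Castellano and R.~Pastor-Satorras. Langevin approach for the dynamics of the contact process on annealed scale-free networks. \emph{Phys. Rev. E} 79 (2009), 036110.

\bibitem{cps06} C.~Castellano and R.~Pastor-Satorras. Non-mean-field behavior of the contact process on scale-free networks. \emph{Phys. Rev. Lett.} 96 (2006), 038701.

\bibitem{cps08} C.~Castellano and R.~Pastor-Satorras. Routes to thermodynamic limit on scale-free networks. \emph{Phys. Rev. Lett.} 100 (2008), 148701.

\bibitem{cd09} S.~Chatterjee and R.~Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. \emph{Ann. Probab.} 37 (2009), 2332--2356.

\bibitem{ffcp11} S.~C. Ferreira, R.~S. Ferreira, C.~Castellano and R.~Pastor-Satorras. Quasistationary simulations of the contact process on quenched networks. \emph{Phys. Rev. E} 84 (2011), 066102.

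\bibitem{hhp07} M.~Ha, H.~Hong and H.~Park. Comment on ``Non-mean-field behavior of the contact process on scale-free networks''. \emph{Phys. Rev. Lett.} 98 (2007), 029801.

\bibitem{hofstad} R.~van~der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge University Press, 2024.

\bibitem{huang} X.~Huang. Exponential growth and continuous phase transitions for the contact process on trees. arXiv:1911.03330.

\bibitem{hut20} T.~Hutchcroft. The $L^2$ boundedness condition in nonamenable percolation. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{jocm12} R.~Juh\'asz, G.~\'Odor, C.~Castellano and M.~A. Mu\~noz. Rare-region effects in the contact process on networks. \emph{Phys. Rev. E} 85 (2012), 066125.

\bibitem{kn09} G.~Kozma and A.~Nachmias. The Alexander--Orbach conjecture holds in high dimensions. \emph{Invent. Math.} 178 (2009), 635--654.

\bibitem{mff14} A.~S. Mata, R.~S. Ferreira and S.~C. Ferreira. Heterogeneous pair-approximation for the contact process on complex networks. \emph{New J. Phys.} 16 (2014), 053006.

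\bibitem{mvy13} T.~Mountford, D.~Valesin and Q.~Yao. Metastable densities for the contact process on power law random graphs. \emph{Electron. J. Probab.} 18 (2013), no.~103.

\bibitem{pem92} R.~Pemantle. The contact process on trees. \emph{Ann. Probab.} 20 (1992), 2089--2116.

\bibitem{sch98} R.~H. Schonmann. The triangle condition for contact processes on homogeneous trees. \emph{J. Stat. Phys.} 90 (1998), 1429--1440.

\bibitem{ste17} C.~Stegehuis. Degree correlations in scale-free null models. arXiv:1709.01085.

\bibitem{wu95} C.~C. Wu. The contact process on a tree: behavior near the first phase transition. \emph{Stochastic Process. Appl.} 57 (1995), 99--112.

\end{thebibliography}

\end{document}
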